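\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cyc}{\mathrm{Cyc}}

\title[Resolving the lattice ideal of a digraph]{A short proof that the Cyc complex resolves the lattice ideal of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Carroll and Planas-Vilanova proved that the complex of cyclically ordered partitions is a free resolution of the lattice ideal of any finite, strongly connected, weighted digraph, and that it is minimal exactly for strongly complete digraphs. We give a short, self-contained proof. The complex is a direct sum of simplicial chain complexes, and each of these is seen to be acyclic by deleting one vertex at a time.
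\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a finite, strongly connected, weighted digraph with Laplacian matrix $L$, and let $\LL$ be the lattice generated by the columns of $L$. Our purpose is to give an elementary proof of the theorem of O'Carroll and Planas-Vilanova \cite[Theorem~6.1]{op} that the Cyc complex $\CC$ of $\G$ is a free resolution of $\K[x]/I(\LL)$. We also recover their criterion for minimality. Definitions are given in Sections~\ref{prelim} and~\ref{cyc}.

The ideal $I(\LL)$ comes from the sandpile model, through the work of Cori, Rossin and Salvy \cite{crs} and of Perkinson, Perlman and Wilmes \cite{ppw}. Postnikov and Shapiro \cite[Section~6]{ps} resolved a companion monomial ideal, for every digraph, on the barycentric subdivision of a simplex. Manjunath and Sturmfels \cite{ms} obtained $\CC$ by adding one term to that differential. For undirected graphs in which any two vertices are adjacent, they identified $\CC$ with the Scarf complex of a generic lattice ideal, noting the link with Scarf's Leontief systems \cite{scarf}. They reached the other connected undirected graphs by degeneration. Backman and Manjunath \cite{bm} later used deformation and degeneration to resolve the ideals of all finite index sublattices of the root lattice of type $A$.

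For undirected graphs, minimal resolutions were found in \cite{msw} and \cite{mos1}. Cellular minimal resolutions were found by Dochtermann and Sanyal \cite{dos} for the monomial ideal (see \cite{karki} for a recent extension), and by Mohammadi and Shokrieh \cite{mos2} for the lattice ideal, by means of potential theory and Delaunay decompositions.

For general strongly connected digraphs, the only proof of the exactness of $\CC$ that we know is the one in \cite{op}. It constructs a grading by Perron--Frobenius theory, puts $L$ in a block echelon form, checks $\partial^2=0$ term by term, finds $I(\LL)$ by Buchberger's criterion and a saturation, and then follows a refinement of Schreyer's algorithm through every homological degree. Along the way it yields Gr\"obner bases of the syzygy modules, which we do not consider.

The proof given here needs none of these steps. It has two ingredients.
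\begin{enumerate}
\item A monomial times a cyclically ordered partition is the same thing as a simplex whose vertices are integer solutions of an inequality $Lu\le b$. Under this correspondence $\partial$ is the simplicial boundary, up to sign (Proposition~\ref{sum}).
\item The solutions of $Lu\le b$ are closed under coordinatewise maximum. As a result, the link of a minimal solution is a cone, so that solution can be deleted without changing the homology (Lemma~\ref{acyclic}).
\end{enumerate}
Together they give at once that $\partial^2=0$, that the image of $\partial_1$ is $I(\LL)$, and that the higher homology vanishes. The only outside facts used are that cones are acyclic and the Mayer--Vietoris sequence.

Both ingredients have antecedents. The first is an instance of the method of Bayer and Sturmfels \cite{bs}, who resolve lattice ideals on periodic labelled cell complexes; \cite{ms} and \cite{mos2} are the closest applications of it. Closure under maximum is familiar for linear systems on graphs and tropical curves \cite[Lemma~4]{hmy}, and the cones in the second ingredient are of the kind that occur in \cite[Section~6]{ps}. Lemma~\ref{acyclic} is a discrete form of the known fact that tropically convex sets are contractible \cite{ds}; see \cite{jsy} for convex sets of lattice points and their triangulation. Our contribution is to observe that these ideas apply directly to $\CC$, with no symmetry, genericity or deformation, and prove the whole theorem. We prove everything that we use from them. The last section works through a case with four vertices.

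\section{Notations and preliminaries}\label{prelim}

\subsection{General setting}
Fix a field $\K$ and an integer $n\ge 3$. Put $\N=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$, $\K[x]=\K[x_1,\dots,x_n]$ and $\mm=(x_1,\dots,x_n)$. We order $\Z^n$ coordinatewise, and $u<v$ means that $u\le v$ and $u\ne v$. The coordinatewise maximum of $u$ and $v$ is $u\vee v$. The incidence vector of $I\subseteq[n]$ is $\chi_I$, and $\one=\chi_{[n]}$.

The \emph{lattice ideal} of a subgroup $\LL\subseteq\Z^n$ is the ideal $I(\LL)$ generated by the binomials $x^{m^+}-x^{m^-}$ with $m\in\LL$, where $m^{\pm}=(\pm m)\vee 0$. The monomial multiples of $x^{m^+}-x^{m^-}$ are exactly the binomials $x^\alpha-x^\beta$ with $\alpha-\beta=m$. Hence
\begin{equation}\label{span}
I(\LL)=\operatorname{span}_{\K}\{x^\alpha-x^\beta\mid \alpha,\beta\in\N^n,\ \alpha-\beta\in\LL\}.
\end{equation}

Simplicial chains have coefficients in $\K$. A simplicial complex is \emph{acyclic} if it is non-empty and its reduced homology vanishes.

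\subsection{Digraphs and their Laplacians}
A \emph{digraph} $\G$ on $[n]$ is given by weights $a_{i,j}\in\N$ for $i\ne j$, with an arc $i\to j$ whenever $a_{i,j}>0$. It is \emph{strongly connected} if there is a directed path from each vertex to each other vertex, and \emph{strongly complete} if all the $a_{i,j}$ are positive. Its \emph{Laplacian} is the $n\times n$ matrix $L$ defined by
\begin{equation}\label{laplacian}
(Lu)_i=\sum_{j\ne i}a_{i,j}(u_i-u_j).
\end{equation}
From now on $\LL=L\Z^n$. We set
\[
X=\{u\in\Z^n\mid u_n=0\}.
\]
Since $L\one=0$, we have $\LL=LX$.

\begin{lemma}\label{maximum}
Let $\G$ be a digraph and let $u,v,b\in\Z^n$.
\begin{itemize}
\item[$(a)$] If $Lu\le b$ and $Lv\le b$, then $L(u\vee v)\le b$.
\item[$(b)$] If $\G$ is strongly connected, then $L:X\to\LL$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Fix $i$ and suppose, by symmetry, that $u_i\ge v_i$. Replacing $u$ by $u\vee v$ leaves $u_i$ unchanged and lowers no $u_j$. By \eqref{laplacian}, $(L(u\vee v))_i\le (Lu)_i\le b_i$.

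$(b)$ Let $u\in X$ and $Lu=0$. If $u_i$ is a largest coordinate of $u$, then \eqref{laplacian} forces $u_j=u_i$ for every arc $i\to j$. By strong connectivity $u$ is constant, and so $u=0$.
\end{proof}

\section{The Cyc complex of a digraph}\label{cyc}

Throughout this section $\G$ is a strongly connected digraph.

\subsection{Cyclically ordered partitions}
Let $\Cyc_{n,k+1}$ be the set of ordered partitions $(I_1,\dots,I_{k+1})$ of $[n]$ into non-empty blocks with $n\in I_{k+1}$. These represent the cyclically ordered partitions of $[n]$ into $k+1$ blocks. For disjoint $I,J\subseteq[n]$, put
\[
x^{I\to J}=\prod_{i\in I}x_i^{\sum_{j\in J}a_{i,j}}.
\]

\begin{definition}[\cite{ms,op}]
For $0\le k\le n-1$, let $\CC_k$ be the free $\K[x]$-module with basis $\Cyc_{n,k+1}$, and identify $\CC_0$ with $\K[x]$. The \emph{Cyc complex} $\CC$ consists of these modules and the $\K[x]$-linear maps $\partial_k:\CC_k\to\CC_{k-1}$, $k\geq 1$, given by
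\begin{equation}\label{differential}
\begin{split}
\partial_k(I_1,\dots,I_{k+1})={}&\sum_{s=1}^{k}(-1)^{s-1}x^{I_s\to I_{s+1}}(I_1,\dots,I_s\cup I_{s+1},\dots,I_{k+1})\\
&-x^{I_{k+1}\to I_1}(I_2,\dots,I_k,I_1\cup I_{k+1}).
\end{split}
\end{equation}
\end{definition}

We do not assume that $\partial^2=0$; this will follow from Proposition~\ref{sum}.

\subsection{Simplices and their labels}
A \emph{$k$-simplex} is a set $\sigma=\{u^0,\dots,u^k\}\subseteq X$ such that
\[
u^0<u^1<\dots<u^k\le u^0+\one.
\]
Non-empty subsets of simplices are simplices. For $Q\subseteq X$, let $\Delta(Q)$ be the simplicial complex formed by the simplices contained in $Q$. We write $\sigma_s=\sigma\setminus\{u^s\}$, so that the simplicial boundary is $d\sigma=\sum_{s=0}^k(-1)^s\sigma_s$.

The $k+1$ successive differences in the chain $u^0<\dots<u^k<u^0+\one$ are non-zero vectors of $\N^n$ with sum $\one$, and only the last has a non-zero $n$-th coordinate. So they are $\chi_{I_1},\dots,\chi_{I_{k+1}}$ for a unique
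\[
\pi(\sigma)=(I_1,\dots,I_{k+1})\in\Cyc_{n,k+1},
\]
which we call the \emph{type} of $\sigma$. There is exactly one simplex with a given type and a given first vertex $u^0$. Omitting a vertex merges the two differences next to it, in the cyclic order:
\begin{equation}\label{faces}
\begin{split}
\pi(\sigma_s)&=(I_1,\dots,I_s\cup I_{s+1},\dots,I_{k+1})\qquad(1\le s\le k),\\
\pi(\sigma_0)&=(I_2,\dots,I_k,I_1\cup I_{k+1}).
\end{split}
\end{equation}
These are the partitions in \eqref{differential}. To account for the coefficients, define the \emph{label} of $\sigma$ by
\[
\ell(\sigma)=Lu^0\vee\dots\vee Lu^k\in\Z^n.
\]

\begin{lemma}\label{labels}
Let $\sigma$ have type $(I_1,\dots,I_{k+1})$, with $k\ge1$, and put $I_0=I_{k+1}$. Then $x^{\ell(\sigma)-\ell(\sigma_s)}=x^{I_s\to I_{s+1}}$ for $s=0,\dots,k$.
\end{lemma}

\begin{proof}
Read the indices of vertices and blocks modulo $k+1$. Since $L\one=0$, we have $Lu^t-Lu^{t-1}=L\chi_{I_t}$ for every $t$. Fix $i\in[n]$, say $i\in I_r$. For $t\ne r$, the $i$-th coordinate of $L\chi_{I_t}$ is $-\sum_{j\in I_t}a_{i,j}\le0$. Therefore
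\[
(Lu^r)_i\ge(Lu^{r+1})_i\ge\dots\ge(Lu^{r+k})_i,
\]
and each vertex of $\sigma$ occurs once in this list. Omitting $u^s$ leaves the maximum of the list unchanged if $s\neq r$, and lowers it by $\sum_{j\in I_{s+1}}a_{i,j}$ if $s=r$. In both cases the drop is the exponent of $x_i$ in $x^{I_s\to I_{s+1}}$.
\end{proof}

\subsection{Cyc is a sum of simplicial chain complexes}
For $b\in\Z^n$, put
\[
P_b=\{u\in X\mid Lu\le b\}.
\]
A simplex $\sigma$ belongs to $\Delta(P_b)$ if and only if $\ell(\sigma)\le b$. For such a simplex we define
\[
\varphi_b(\sigma)=x^{b-\ell(\sigma)}\,\pi(\sigma)\in\CC,
\]
and we extend $\varphi_b$ to chains by $\K$-linearity. Let $B\subseteq\Z^n$ be a set of representatives of $\Z^n/\LL$.

\begin{proposition}\label{sum}
The maps $\varphi_b$ define isomorphisms of $\K$-vector spaces
\[
\varphi:\bigoplus_{b\in B}C_k(\Delta(P_b))\longrightarrow\CC_k\qquad(0\le k\le n-1),
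\]
and $\partial\varphi=-\varphi d$. In particular, $\CC$ is a complex.
\end{proposition}

\begin{proof}
The elements $x^\alpha e$, with $\alpha\in\N^n$ and $e\in\Cyc_{n,k+1}$, form a $\K$-basis of $\CC_k$. Fix one of them, and let $\tau$ be the simplex of type $e$ with first vertex $0$. The simplices of type $e$ are the translates $u+\tau$ with $u\in X$, and $\ell(u+\tau)=Lu+\ell(\tau)$. Thus $u+\tau$ belongs to $\Delta(P_b)$ and is sent by $\varphi_b$ to $x^\alpha e$ if and only if
\[
b-Lu=\alpha+\ell(\tau).
\]
By Lemma~\ref{maximum}$(b)$, this equation has exactly one solution $(b,u)\in B\times X$. Hence $\varphi$ is a bijection on bases.

For a $k$-simplex $\sigma$ of $\Delta(P_b)$ with $k\ge1$, formulas \eqref{differential} and \eqref{faces} and Lemma~\ref{labels} give
\[
\partial\varphi_b(\sigma)=x^{b-\ell(\sigma)}\sum_{s=0}^k(-1)^{s-1}x^{\ell(\sigma)-\ell(\sigma_s)}\pi(\sigma_s)=-\varphi_b(d\sigma).\qedhere
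\]
\end{proof}

\section{Exactness of the Cyc complex}

\subsection{Statement of the main result}

\begin{theorem}[O'Carroll and Planas-Vilanova]\label{main}
For every strongly connected digraph $\G$, the sequence
\[
0\leftarrow\K[x]/I(\LL)\leftarrow\CC_0\xleftarrow{\partial_1}\CC_1\xleftarrow{\partial_2}\cdots\xleftarrow{\partial_{n-1}}\CC_{n-1}\leftarrow0
\]
is a free resolution of $\K[x]/I(\LL)$.
\end{theorem}

No condition is imposed on the numbering of the vertices. In view of Proposition~\ref{sum}, what remains is to compute the homology of $\Delta(P_b)$.

\subsection{Deleting a minimal vertex}
Call a subset $Q\subseteq X$ \emph{tropically convex} if
\[
u\vee(v-t\one)\in Q\qquad\text{for all }u,v\in Q\text{ and }t\in\N.
\]
Note that $u\vee(v-t\one)$ always lies in $X$, and that
\begin{equation}\label{between}
u\le u\vee(v-t\one)\le u\vee v.
\end{equation}
By \eqref{between}, a tropically convex set remains so if we remove a minimal element from it, or if we intersect it with a cube $[-c,c]^n$.

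\begin{lemma}\label{acyclic}
If $Q$ is non-empty and tropically convex, then $\Delta(Q)$ is acyclic.
\end{lemma}

\begin{proof}
Every cycle is supported in some cube, so we may assume that $Q$ is finite. We use induction on $|Q|$, the case $|Q|=1$ being clear. Suppose that $|Q|>1$, choose a minimal element $u$ of $Q$, and put
\[
N=\{v\in Q\mid u<v\le u+\one\}.
\]

The set $N$ is not empty. Indeed, take $v\in Q\setminus\{u\}$. Then $v\not\le u$, so the integer $t=\max_i(v_i-u_i)-1$ is non-negative. We have $v-t\one\le u+\one$, with equality in some coordinate, and therefore $u\vee(v-t\one)\in N$.

Since $N$ is closed under $\vee$, it has a greatest element $w$. Every chain in $N\cup\{u\}$ is a simplex, so $\Delta(N)$ and $\Delta(N\cup\{u\})$ are cones with apex $w$, and hence acyclic.

By the minimality of $u$, a simplex of $\Delta(Q)$ that contains $u$ has $u$ as its first vertex, and so lies in $N\cup\{u\}$. Thus
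\[
\Delta(Q)=\Delta(Q\setminus\{u\})\cup\Delta(N\cup\{u\}),
\]
and the two pieces meet in $\Delta(N)$. The first piece is acyclic by induction. By the Mayer--Vietoris sequence, $\Delta(Q)$ is acyclic.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $P_b$ is tropically convex, by Lemma~\ref{maximum}$(a)$ and the equality $L(v-t\one)=Lv$. By Lemma~\ref{acyclic}, $\Delta(P_b)$ is empty or acyclic. By Proposition~\ref{sum}, $\CC$ is a complex and $H_k(\CC)=0$ for all $k\ge1$.

Acyclicity also shows that the boundaries in $C_0(\Delta(P_b))$ are spanned by the differences of two vertices. Now $\varphi_b$ sends the vertex $u$ to $x^{b-Lu}$, and these are all the monomials with exponent in $b+\LL$. So the image of $\partial_1$ is spanned by the binomials $x^\alpha-x^\beta$ with $\alpha-\beta\in\LL$. By \eqref{span}, it equals $I(\LL)$.
\end{proof}

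As in \cite{op}, the resolution is called \emph{minimal} if $\partial_k(\CC_k)\subseteq\mm\CC_{k-1}$ for all $k\geq 1$.

\begin{corollary}\label{minimal}
The resolution in Theorem~\ref{main} is minimal if and only if $\G$ is strongly complete.
\end{corollary}

\begin{proof}
If all the $a_{i,j}$ are positive, then every monomial in \eqref{differential} lies in $\mm$. Suppose instead that $a_{i,j}=0$ for some $i\ne j$. Choose $e\in\Cyc_{n,n}$ in which the block $\{j\}$ comes immediately after $\{i\}$ in the cyclic order. Since $n\ge3$, the $n$ terms of $\partial_{n-1}(e)$ involve distinct basis elements. One of them has coefficient $\pm x_i^{a_{i,j}}=\pm1$.
\end{proof}

\begin{remark}
No positive grading was needed, but one exists, so minimality has its usual graded meaning. As $L$ is singular, there is a non-zero integer row vector $\nu$ with $\nu L=0$. The triangle inequality gives $|\nu|L\le0$, where $|\nu|=(|\nu_1|,\dots,|\nu_n|)$. Since $|\nu|L\one=0$, it follows that $|\nu|L=0$, so we may assume that $\nu\ge0$. Then $\nu_i>0$ implies $\nu_j>0$ for every arc $i\to j$, and so all the $\nu_i$ are positive. Setting $\deg x_i=\nu_i$ and $\deg\pi(\sigma)=\nu\,\ell(\sigma)$ makes $\CC$ a graded resolution, in which the image of $\varphi_b$ has degree $\nu b$.
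\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} is valid over any commutative ring $\K$, and it uses strong connectivity only through Lemma~\ref{maximum}$(b)$. So the theorem holds whenever $L$ has rank $n-1$. This is the case if some vertex can be reached from all the others, because a solution of $Lu=0$ then attains both its maximum and its minimum at that vertex.
\end{remark}

\section{An example with four vertices}

Let $\G$ be the directed cycle $1\to4\to3\to2\to1$, with all weights equal to $1$. For $u\in X$, which we abbreviate to the string $u_1u_2u_3$, we have
\[
Lu=(u_1,\ u_2-u_1,\ u_3-u_2,\ -u_3).
\]
Thus $\LL$ consists of the vectors with coordinate sum zero, and $I(\LL)=(x_1-x_2,x_2-x_3,x_3-x_4)$.

Take $b=(2,0,0,0)$. Then $P_b$ is defined by $2\ge u_1\ge u_2\ge u_3\ge0$, and its ten points correspond to the ten quadratic monomials. The complex $\Delta(P_b)$ is a tetrahedron subdivided into eight smaller ones. Its chain complex, which is the part of degree two of $\CC$, has the form
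\[
\K^{10}\leftarrow\K^{25}\leftarrow\K^{24}\leftarrow\K^{8}\leftarrow 0.
\]

The triangle $\sigma=\{100,110,211\}$ has type $(2,13,4)$, where we omit the braces around blocks, and has label $b$. Its edges $\sigma_0$, $\sigma_1$, $\sigma_2$ have labels $(2,0,0,0)$, $(2,-1,0,0)$, $(1,0,0,0)$. In agreement with Proposition~\ref{sum},
\[
\partial_2(2,13,4)=-(13,24)+x_2\,(123,4)-x_1\,(2,134)=-\varphi_b(\sigma_0-\sigma_1+\sigma_2).
\]
The unit coefficient comes from the missing arc $4\to2$, as in Corollary~\ref{minimal}.

Finally, the induction in Lemma~\ref{acyclic} may delete the vertices $u$ in the following order, with the apex $w$ shown below each one.
\[
\begin{array}{c|ccccccccc}
u&000&100&110&111&200&210&211&220&221\\\hline
w&111&211&221&222&211&221&222&221&222
\end{array}
\]
Only the vertex $222$ is left. It corresponds to $x_4^2$, which spans the part of degree two of $\K[x]/I(\LL)$.

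\end{document}
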